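# A short, computer-free proof of the classification of Boolean overgroup lattices in alternating and symmetric groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lucchini, Moscatiello, Palcoux and Spiga classified the subgroups of finite alternating and symmetric groups whose lattice of overgroups is Boolean of rank at least 3. We give a much shorter proof, valid in every degree, which uses fewer quoted results and no machine computation. The main tool is the action of normalizers on the lattice.

## 1. Introduction

Let $\Omega$ be a set of size $n$, let $S=\mathrm{Sym}(\Omega)$ and $A=\mathrm{Alt}(\Omega)$, and let $G\in\{A,S\}$. We write $G_X$ for the stabilizer of a point, subset or other structure $X$.

A partition is *regular* if its blocks have equal size, and $\Sigma<\Sigma'$ means that $\Sigma'$ strictly refines $\Sigma$. A *regular $(m,k)$-product structure* is the set of coordinate partitions of an identification $\Omega=\Lambda^k$, where $|\Lambda|=m\ge5$ and $k\ge2$. Its stabilizer in $S$ is $S_m\wr S_k$. We write $\mathcal F\le\mathcal F'$ if the coordinates of $\mathcal F$ arise by collecting those of $\mathcal F'$ into groups of equal size.

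**Theorem** ([LMPS, Theorem 1.1]). *Suppose that the lattice $[H,G]$ of overgroups of $H$ in $G$ is Boolean of rank $\ell\ge3$. Then its coatoms satisfy one of the following.*

- **(1), (2)** *The coatoms other than $A$ are the stabilizers of a chain of nontrivial regular partitions.*
- **(3), (4)** *$n$ is odd, and the coatoms other than $A$ are the stabilizers of a chain of regular product structures.*
- **(5), (6)** *$n$ is an odd prime power, and the coatoms other than $A$ are one affine group and the stabilizers of a chain of regular product structures.*
- **(7)** *$\ell=3$, $G=S$, and the coatoms are $G_\Gamma$, $G_\Sigma$ and $A$, where $1\le|\Gamma|<n/2$ and $\Gamma$ is a block of the nontrivial regular partition $\Sigma$.*
- **(8)** *$\ell=3$, $G=S$, $n=p+1$ with $p$ prime, and the coatoms are a point stabilizer, $\mathrm{PGL}_2(p)$ and $A$.*
- **(9)** *$\ell=3$, $G=A_8\cong\mathrm{GL}_4(2)$, and $H$ is a Borel subgroup. The coatoms are $G\cap(S_4\wr S_2)$ and two copies of $\mathrm{AGL}_3(2)$.*
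- **(10)** *$\ell=3$, $G=A_{24}$, and the coatoms are a point stabilizer and two copies of $M_{24}$.*

The numbering is that of [LMPS]. Cases (2), (4) and (6) are the subcases in which $G=S$ and $A$ is a coatom. Case (9) is the lattice in their Figure 1.

**Previous work.** The only proof I know is that of [LMPS]. It uses the O'Nan–Scott theorem, the list of 2-transitive groups, and inclusion theorems for primitive groups due to Liebeck, Praeger, Saxl, Li and Aschbacher. In addition it uses:

- the classification of imprimitive intervals of rank 2 by Aschbacher and Shareshian [AS];
- Aschbacher's analysis of pairs of product structures [A, §5];
- a long classification of the rank 2 intervals with an intransitive coatom;
- direct appeals to the tables of maximal factorizations and to theorems of Guralnick, Jones and Zsigmondy;
- a Diophantine analysis in prime degree, and many computer calculations.

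**What is new.** The statement is not new, but the proof is. It needs none of the five additional items. It still depends on the classification of finite simple groups, through the general facts in Section 2, all drawn from sources that the original proof also uses.

Most of the saving comes from Lemma 1, which says that normalizers have almost no room to act on a Boolean interval. One lemma on wreath products then serves for both partitions and product structures.

Letting a normalizer act on an interval is an idea found in Pálfy [Pa] and Basile [B], and, for subgroups of index 2, in [LMPS, §10]. Lemma 3 is of a standard kind; compare [BLS, §3] and [MC, §3]. Reading product structures off the socle goes back to Kovács [K]; see also [PS]. The argument for $|\Gamma|\ge3$ and the last step of Section 6 are shortened versions of arguments in [LMPS].

## 2. Quoted results

For $n\le4$, inspection of the subgroups of $S_4$ shows that there is no such interval. Assume from now on that $n\ge5$.

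**(F1) Maximal subgroups** [LPS]. The intransitive maximal subgroups of $G$ are the $G_\Gamma$ with $1\le|\Gamma|<n/2$. The imprimitive ones are the $G_\Sigma$ with $\Sigma$ a nontrivial regular partition, except that in $A_8$ the stabilizer of four blocks of size 2 is not maximal. These groups determine $\Gamma$ and $\Sigma$.

A primitive maximal subgroup $P\neq A$ equals $N_G(\operatorname{soc}P)$ and has one of four types:

- *affine*: $P=G\cap\mathrm{AGL}_d(p)$;
- *diagonal*: $\operatorname{soc}P=T^r$, with $T$ nonabelian simple and $r\ge2$, acting on the cosets of a full diagonal subgroup;
- *product*: $P=G_{\mathcal F}$ for a regular product structure $\mathcal F$;
- *almost simple*.

For a prime $p\ge5$, the group $\mathrm{AGL}_1(p)$ is maximal in $S_p$.

**(F2) Jordan's theorems** [DM, §3.3], [W, §13]. A primitive group contains $A$ if it contains any of the following:

- a transposition or a 3-cycle;
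- a double transposition, provided $n\ge9$;
- a subgroup that is primitive on $m$ points and fixes the others, where $1<m\le n/2$.

In the last case the group is $(n-m+1)$-transitive by [W, 13.2]. It therefore has two elements whose supports meet in one point, and their commutator is a 3-cycle.

**(F3) 2-transitive groups** [DM, §7.7]. A 2-transitive group not containing $A$ is affine or almost simple. In the second case it is simple, or is $M_{22}.2$ of degree 22, or has socle $\mathrm{PSL}_d(q)$ with $d\ge3$ acting on a projective space, or is of *rank one*.

Here rank one means type $\mathrm{PSL}_2(q)$, $\mathrm{Sz}(q)$, $\mathrm{PSU}_3(q)$ or $\mathrm{Ree}(q)$, with $n-1=q,q^2,q^3,q^3$ respectively. These groups have solvable point stabilizers and metacyclic two-point stabilizers.

**(F4) Change of socle** ([Pr, main theorem], with [Li, Theorem 1.1] for the primality of $n$). Let $P\ne A$ be a primitive maximal subgroup of $G$ that is not of product type. Let $K\le P$ be primitive with $\operatorname{soc}K\ne\operatorname{soc}P$. Then one of the following holds:

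- $P$ and $K$ are almost simple;
- $P$ is almost simple, $K$ is affine and $n$ is prime;
- $P$ is affine, $n=8^k$ and $\operatorname{soc}K\cong\mathrm{PSL}_2(7)^k$.

**(F5) Overgroups of almost simple groups** [A, Theorem A]. Let $K\not\ge A$ be an almost simple primitive group preserving no regular product structure. Put $U=\operatorname{soc}K$ and $N=N_S(U)$. Let $\mathcal M(K)$ be the set of subgroups of $S$ that are maximal subject to containing $K$ and not containing $A$. Then one of the following holds.

- **(a)** Either $|\mathcal M(K)|=1$, or else $|\mathcal M(K)|=2$, one of the two groups lies in $A$, and $K$ is not 2-transitive.
- **(b)** $K=U$, $|N:U|=2$ and $\mathcal M(K)=\{N,X,X^t\}$ with $t\in N\setminus U$. If $K$ is 2-transitive, then $K=\mathrm{PSL}_2(n-1)$ and $(n,X)$ is $(8,\mathrm{AGL}_3(2))$, $(12,M_{12})$ or $(24,M_{24})$.
- **(c)** $U=\mathrm{PSL}_3(4)$, $n=280$, $N/U\cong C_2\times S_3$ and $\mathcal M(K)\subseteq\{N,X_1,X_2,X_3\}$. The groups $X_i\cong\mathrm{PSU}_4(3).D_8$ are permuted transitively by $N$.

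Every maximal subgroup of $G$ that contains $K$ and is not $A$ has the form $X\cap G$ with $X\in\mathcal M(K)$.

*Remark.* (F5) is a weakened form of Aschbacher's theorem, with the familiar case of degree 8 added. I quote that theorem and do not reprove it. As reproduced in [LMPS, Theorem 3.1], it names only Suzuki groups under the second half of (a). The groups $\mathrm{PSL}_2(2^f)$ with $f\ge3$ acting on pairs, and $M_{23}$ acting on triples, appear to belong there too. Their additional overgroups $\mathrm{Sp}_{2f}(2)$ and $M_{24}$ lie in $A$, as (a) requires. We never need to know which groups occur in (a).

We also use standard facts about a few small groups [Atlas], and the following parities, obtained by counting transpositions.

**(F6)** For $d\ge3$, $\mathrm{AGL}_d(2)\le A$. For even $m$, in the product action, $S_m^k\le A$. Moreover $S_m\wr S_k\le A$ unless $k=2$ and $m\equiv2\pmod4$.

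## 3. Four lemmas

From now on $[H,G]$ is Boolean of rank $\ell\ge3$. We call its elements *members*, and call a coatom *proper* if it is not $A$. There are at least two proper coatoms, and at least three if $G=A$.

If $P\ne Q$ are coatoms, the only overgroups of $K=P\cap Q$ in $G$ are $K$, $P$, $Q$ and $G$. In particular $K$ is maximal in $P$, so $KE=P$ for every normal subgroup $E$ of $P$ not contained in $K$. We use these facts constantly.

**Lemma 1.**

(a) *Every member $K$ satisfies $N_A(K)\le K$. Hence, if $K$ is subnormal in $L\le G$, then $L\cap A\le K$.*

(b) *If $P\neq Q$ are coatoms, an element of $S$ that normalizes $P$ and $P\cap Q$ also normalizes $Q$.*

*Proof.* (a) Suppose that $N=N_G(K)\ne K$. Let $C\ne G$ be the unique complement of $N$ in the Boolean lattice $[K,G]$. The group $N$ acts on this lattice by conjugation and fixes $N$, so it fixes $C$. Thus $C\trianglelefteq\langle N,C\rangle=G$.

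We have $C\neq1$, because the full subgroup lattice of $G$ is not distributive. So $C=A$ and $K=N\cap A$. The second assertion follows by induction along a subnormal series.

(b) The element permutes the two coatoms above $P\cap Q$ and fixes one of them. ∎

**Lemma 2.** *At most one coatom is intransitive. A member lying in an intransitive coatom $G_\Gamma$ has orbits $\Gamma$ and $\Omega\setminus\Gamma$. All other members are transitive.*

*Proof.* No member fixes a set $X$ of size $n/2$. Otherwise $G_X$ would be a member normalized by an even permutation interchanging $X$ with its complement, contrary to Lemma 1.

So each complementary pair of nonempty sets fixed by a member gives a coatom above that member. The intersection of two intransitive coatoms would have at least three orbits, and so would lie in at least three coatoms. This is impossible, and the remaining assertions follow. ∎

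**Lemma 3.** *Let $m\ge5$, $k\ge2$, $B=S_m^k$ and $E=A_m^k$. Let $M$ have index at most 2 in $S_m\wr S_k$ and be transitive on the $k$ coordinates. Let $K$ be a maximal subgroup of $M$ with $E\not\le K$. Then either*

(i) *after conjugation by an element of $B$, $K=M\cap(L\wr S_k)$ with $A_m\not\le L\le S_m$; or*

(ii) *$k=2$, $B\not\le M$, and $K\cap E=\{(x,x^\varphi):x\in A_m\}$ for some $\varphi\in\mathrm{Aut}(A_m)$.*

*Proof.* Since $KE=M$, the group $K$ is primitive on the coordinates. Let $L\le S_m$ be the group induced on the first coordinate by its stabilizer in $K$. By the usual embedding into a wreath product, we may assume $K\le L\wr S_k$. If $A_m\not\le L$, maximality gives (i).

Suppose $A_m\le L$. We have $(K\cap B)E=M\cap B$ and $|M\cap B:E|\ge2^{k-1}$, so $K\cap B\neq1$. Its first projection is a nontrivial normal subgroup of $L$. Hence all its projections contain $A_m$, and $K\cap E\ge(K\cap B)'$ is subdirect in $E$.

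A subdirect subgroup of $E$ is a product of full diagonal subgroups, indexed by a partition of the coordinates (Scott's lemma; see [PS]). Here the partition is $K$-invariant and $E\not\le K$, so $D=K\cap E$ is a single diagonal subgroup.

The first projection embeds $N_B(D)$ in $S_m$, since its kernel centralizes $D$. Therefore $|M\cap B:E|=|K\cap B:D|\le2$, which gives (ii). ∎

Exceptional isomorphisms dispose of two small degrees.

**Lemma 4.**

(a) *If $n=6$, at most one proper coatom is transitive.*

(b) *If $G=A_8$ and all coatoms are transitive, then (9) holds.*

*Proof.* (a) Suppose $P\ne Q$ are transitive proper coatoms. Each is the intersection of $G$ with a copy of $S_3\wr S_2$, $S_2\wr S_3$ or $\mathrm{PGL}_2(5)$. An outer automorphism of $S_6$ makes the last two kinds intransitive. By Lemma 2 we may therefore assume that $P$ is of the first kind.

The Sylow 3-subgroup $O\cong C_3^2$ of $P$ is minimal normal in $P$. The maximal subgroup $P\cap Q$ is transitive, so it meets $O$ nontrivially and hence contains it. Thus $9$ divides $|Q|$, and $Q$ is also of the first kind. Then $Q=N_G(O)=P$, a contradiction.

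(b) The transitive maximal subgroups of $A_8\cong\mathrm{GL}_4(2)$ are the stabilizers of the nonzero proper subspaces of $\mathbb F_2^4$. The stabilizer of two subspaces also fixes their sum and intersection. So any two of the subspaces corresponding to coatoms are incident or complementary.

Two complementary 2-spaces are excluded by Lemma 1, because some element of $G$ interchanges them. The subspaces therefore have distinct dimensions, which must be $1,2,3$. The 2-space is incident with the other two, so they form a flag. ∎

## 4. All coatoms transitive, at least one imprimitive

The next lemma makes no assumption on the remaining coatoms.

**Lemma 5.** *Suppose $n\ne6$ and $G\ne A_8$. Let $M=G_\Sigma$ be an imprimitive coatom and let $P$ be another transitive proper coatom. Then one of the following holds.*

(i) *$P=G_{\Sigma'}$, where $\Sigma'$ is comparable with $\Sigma$.*

(ii) *$G=A$ and $P=G_{\Sigma'}$, where $\Sigma$ and $\Sigma'$ are incomparable, one has two blocks, and the other has blocks of size 2.*

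(iii) *$G=A_{12}$, $\Sigma$ has two blocks, and $P$ is primitive. Moreover $M\cap P$ has a normal subgroup $D=\{(x,x^\varphi):x\in A_6\}$ of index 4, where $\varphi$ is not induced by $S_6$.*

*Proof.* Assume that (i) fails. Let $\Sigma$ have $b$ blocks of size $a$, let $B=S_a^b$, and put $K=M\cap P$. Note that $n\ge8$.

By Lemma 2, $K$ is transitive. By (F1), its only nontrivial invariant partitions are $\Sigma$ and, if $P=G_{\Sigma'}$, the partition $\Sigma'$. In the latter case the meet and join of $\Sigma$ and $\Sigma'$ are trivial, and by symmetry we assume that the blocks of $\Sigma'$ have size $a'\ge a$. We claim:

$$\text{no nonidentity element of }K\cap B\text{ moves at most four points.}\tag{$*$}$$

If $P$ is primitive, this follows from (F2) when $n\ge9$. When $n=8$, it holds because $P=\mathrm{PGL}_2(7)$.

If $P=G_{\Sigma'}$, an element of $K\cap B$ that moves a point also moves its $\Sigma'$-block, and so moves at least $2a'$ points. This leaves only $a=a'=2$. In that case the two matchings together form a single cycle, so $K$ is semiregular. This proves $(*)$.

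**Case $a=2$.** By $(*)$, $K(B\cap A)=M$, so $K$ induces $S_b$ on $\Sigma$. Thus $K\cap B$ is an $S_b$-submodule of $\mathbb F_2^b$ with no vector of weight 2. Hence $K\cap B\le\langle z\rangle$, where $z$ is the all-one vector. If $G=S$, then $B=(K\cap B)(B\cap A)$ forces $b$ to be odd. So $b\ge5$ for both choices of $G$.

A point stabilizer $K_\omega$ embeds in $S_{b-1}$ with index at most 2. So a double transposition of blocks lifts to an involution in $K$. In the nonsplit double cover of $A_b$, such lifts have order 4. The preimage of $A_b$ in $K$ therefore splits, and its derived group $D\cong A_b$ is normal in $K$, of index at most 4.

As $A_{b-1}$ has no subgroup of index 2, $D$ has two orbits of size $b$. They form a $K$-invariant partition, which must be $\Sigma'$. The normal subgroup $E'=A_b\times A_b$ of $P$ contains $D$ and is too large to lie in $K$. So $KE'=P$ and $|P:E'|\le4$. This forces $G=A$, and (ii) holds.

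**Case $a=3$.** By $(*)$, $KA_3^b=M$. So $K\cap B$ has an element that is odd on exactly two blocks. Its cube is a double transposition, contrary to $(*)$.

**Case $a=4$.** By $(*)$, $KV^b=M$, where $V$ is the normal four-group of $S_4$. So $|M:K|$ is a power of 2, and $K$ contains a Sylow 3-subgroup of $M$. Then $K\cap B$ contains a 3-cycle, contrary to $(*)$.

**Case $a\ge5$.** By $(*)$, Lemma 3 applies. Suppose first that $K=M\cap(L\wr S_b)$. Then $L$ is primitive, since $K$ preserves no nontrivial partition strictly finer than $\Sigma$. The whole group $L\wr S_b$ normalizes $M$ and $K$, so it normalizes $P$ by Lemma 1(b).

Thus $N_S(P)$ contains a copy of $L$ supported on one block of $\Sigma$. This copy cannot preserve a nontrivial regular partition $\Sigma'$ whose blocks meet that block in at most one point. So $P$ is primitive. But then (F2) gives $N_S(P)\ge A$, which is absurd.

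Hence $b=2$, $G=A$, and $D=K\cap A_a^2=\{(x,x^\varphi)\}$ has index 4 in $K$. If $\varphi$ were induced by $S_a$, the fixed sets of the point stabilizers of $D$ would form a $K$-invariant partition into pairs. That partition would be $\Sigma'$, contrary to $a'\ge a$.

So $a=6$. Finally, $P$ is primitive, since two partitions of 12 points into halves have a nontrivial common refinement. This is (iii). ∎

**Proposition 6.** *If all coatoms are transitive and at least one is imprimitive, then (1), (2) or (9) holds.*

*Proof.* By Lemma 4 we may assume $n\ne6$ and $G\ne A_8$. It suffices to exclude alternatives (ii) and (iii) of Lemma 5. In both of them $G=A$, so there is a third proper coatom $Q$.

In (ii), say $\Sigma$ has two blocks and $\Sigma'$ has blocks of size 2. Lemma 5 for $G_{\Sigma'}$ and $Q$ shows that $Q=G_{\Sigma''}$, where $\Sigma''$ has blocks of size greater than 2. Lemma 5 for $G_\Sigma$ and $Q$ shows that $\Sigma''$ has more than two blocks. So both these pairs are of type (i), and $\Sigma<\Sigma''<\Sigma'$. This contradicts the incomparability of $\Sigma$ and $\Sigma'$.

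In (iii), $Q$ is primitive. Indeed, if $Q=G_{\Sigma''}$, then Lemma 5 for $Q$ and $P$ shows that $\Sigma''$ has two blocks, and the pair $M,Q$ violates Lemma 5.

So $\Sigma$ is the only nontrivial invariant partition of the transitive group $J=M\cap P\cap Q$. A block stabilizer in $J$ therefore induces a primitive group of degree 6, and $J$ is nonsolvable. By Lemma 1, $J$ is not normal in $M\cap P$, so $D\not\le J$. Hence $J\cap D\cong A_5$.

Since $\varphi$ interchanges the two classes of subgroups $A_5$ of $A_6$, the orbits of $J\cap D$ have sizes $1,5,6$. This is impossible for a normal subgroup of a transitive group. ∎

## 5. All coatoms primitive

Assume in this section that all coatoms are primitive. Then $G\ne A_8$ by Lemma 4, and $H$ is primitive by Lemma 2 and (F1).

**Lemma 7.** *Let $P=G_{\mathcal F}$ be a coatom, where $\mathcal F$ is a regular $(m,k)$-product structure. Let $K=P\cap Q$ for another coatom $Q$. Then $\operatorname{soc}K=N_1\times\dots\times N_k$, where $N_i$ is transitive on the $i$-th coordinate and trivial on the others. In particular, a point stabilizer in $\operatorname{soc}K$ is the product of its intersections with the $N_i$.*

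*Proof.* This is clear if $A_m^k\le K$. Otherwise apply Lemma 3. In case (ii), $m$ is odd by (F6), so $\varphi$ is induced by a permutation. The graph of that permutation is invariant under $K\cap A_m^2\trianglelefteq K$, contrary to primitivity.

So $K=P\cap(L\wr S_k)$, and $L$ is primitive because $K$ is. Put $N=\operatorname{soc}L$. Then $N^k\le A$. For even $m$ this is (F6), and for odd $m$ the group $N$ is perfect or has odd order. Thus $N^k\trianglelefteq K$.

Now $N^k$ is either abelian and regular, or a product of nonabelian simple groups with trivial centralizer in $K$. In both cases it is the socle. ∎

**Lemma 8.** *If $P=G_{\mathcal F}$ and $Q=G_{\mathcal F'}$ are distinct coatoms of product type, then $\mathcal F$ and $\mathcal F'$ are comparable.*

*Proof.* Put $K=P\cap Q$ and write $T=\operatorname{soc}K=\prod N_i=\prod N'_j$ as in Lemma 7. If $T$ were abelian, $N_G(T)$ would be a 2-transitive proper subgroup of $G$ containing $K$. It would lie in $P$ or $Q$, and neither is 2-transitive.

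So $T$ is a product of nonabelian simple groups, and hence the direct product of the nontrivial groups $T_{ij}=N_i\cap N'_j$. A point stabilizer $T_\omega$ is invariant under the projections onto $N_i$ and onto $N'_j$. It is therefore invariant under their composite, the projection onto $T_{ij}$. So $T_\omega=\prod(T_{ij})_\omega$, and
$$\Omega\cong\prod T_{ij}/(T_{ij})_\omega .$$

The coordinate partitions are the orbit partitions of the products of all but one of the $T_{ij}$, so $K$ permutes them. It does so transitively, because its nontrivial normal subgroups are transitive. The factors thus have equal size, which is at least 5 because $T_{ij}$ is nonsolvable. We have found a $K$-invariant regular product structure $\mathcal F''\ge\mathcal F,\mathcal F'$.

Now $G_{\mathcal F''}$ contains $K$, so it lies in $P$, say. It permutes the coordinates of $\mathcal F''$ primitively and preserves their grouping into coordinates of $\mathcal F$. Hence $\mathcal F=\mathcal F''\ge\mathcal F'$. ∎

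**Lemma 9.** *No proper coatom is almost simple.*

*Proof.* Suppose that $P$ is one. Replacing $H$ by the intersection of $P$ with two other coatoms, we may assume $\ell=3$. By (F4), either $H$ is affine of prime degree, or $H$ is almost simple.

In the first case, $H$ is normal in $F=\mathrm{AGL}_1(n)$, so $F\cap A\le H$ by Lemma 1. Recall that $F$ is maximal in $S$. If $G=S$, this gives $\ell\le2$. If $G=A$, the group $F/H$ of order 2 permutes the three coatoms, so it normalizes one of them, say $Q$. Then $N_S(Q)=F$ and $Q\le F\cap A=H$, which is absurd.

So $H$ is almost simple. No coatom $Q$ has product type, by Lemma 7 and (F4) applied to $P\cap Q\le P$.

It follows that $H$ preserves no regular product structure $\mathcal F$. Otherwise the member $G_{\mathcal F}$, whose socle is $A_m^k$, would lie in a proper coatom. By (F4) that coatom would have the same socle, so it would preserve $\mathcal F$ and have product type.

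Now apply (F5) to $H$. Alternative (a) gives too few proper coatoms.

In (b), Lemma 1 gives $N\cap A=H$. If $G=A$, there are then at most two coatoms. If $G=S$, then $H<N<S$ is a maximal chain. Either way $\ell\le2$.

In (c), some proper coatom is $X\cap G$ with $X\in\{X_1,X_2,X_3\}$. Put $V=\operatorname{soc}X$, so that $U\le V$ and $|X:V|=8$. The member $HV$ is subnormal in $X\cap G$, so it contains $X\cap A$ by Lemma 1. Hence $4$ divides $|HV:V|$, which divides $|H:U|$.

Thus $H/U$ contains a Sylow 2-subgroup of $N/U\cong C_2\times S_3$, and $H$ normalizes only one of the $X_i$. Therefore $G=S$, and the coatoms are $N$, $X$ and $A$. Then $K=N\cap X$ is not contained in $A$, so $KV=X$. Hence $8$ divides $|K:U|$, which divides $12$. This is a contradiction. ∎

**Proposition 10.** *If all coatoms are primitive, then one of (3)–(6) holds.*

*Proof.* *No coatom is diagonal.* Suppose that $P$ is diagonal, and let $Q$ be another proper coatom. By (F4), $K=P\cap Q$ has socle $\operatorname{soc}P=T^r$. If $Q$ is not of product type, (F4) gives $\operatorname{soc}Q=T^r$, because $n=|T|^{r-1}$ is not a prime power. Then $Q=P$. If $Q$ is of product type, Lemma 7 is contradicted, because a full diagonal subgroup meets every proper normal subgroup of $T^r$ trivially.

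*At most one coatom is affine.* If $P\ne Q$ are affine, then $K=P\cap Q$ has a different socle from one of them, say $P$. By (F4), $n=8^k$ and $\operatorname{soc}K\cong\mathrm{PSL}_2(7)^k$. So $G=A$ by (F6), and $K$ is a complement to $\operatorname{soc}P$ in $P$. Then $K\cong\mathrm{GL}_{3k}(2)$ is simple. Hence $k=1$ and $G=A_8$, which was excluded.

By Lemmas 8 and 9, it remains only to show that $n$ is odd. Suppose that $n$ is even. By (F6), $A$ and an affine group are not both coatoms. So there are coatoms $G_{\mathcal F}$ and $G_{\mathcal F'}$ with $\mathcal F<\mathcal F'$. Let their parameters be $(m^s,k)$ and $(m,sk)$, where $s\ge2$.

Since $4\mid m^s$, (F6) gives $G_{\mathcal F}=S_{m^s}\wr S_k\le A$, so $G=A$. If $S_m\wr S_s\le A_{m^s}$, then
$$G_{\mathcal F}\cap G_{\mathcal F'}=(S_m\wr S_s)\wr S_k<A_{m^s}\wr S_k<G_{\mathcal F},$$
which is impossible. So every such pair has $s=2$ and $m\equiv2\pmod4$.

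As $m\ge5$, the degree $n$ is then not a prime power. All coatoms therefore have product type. But in a chain of three product structures, the first and third have $s\ge4$, a contradiction. ∎

## 6. An intransitive coatom

**Proposition 11.** *If some coatom is intransitive, then (7), (8) or (10) holds.*

*Proof.* Let this coatom be $M=G_\Gamma$, where $|\Gamma|<n/2$, and put $\Delta=\Omega\setminus\Gamma$. By Lemma 2, the other coatoms are transitive, and the orbits of $H$ are $\Gamma$ and $\Delta$.

**Step 1. If some coatom $P=G_\Sigma$ is imprimitive, then (7) holds.**

Since $|\Delta|>n/2$, the partition of $\Delta$ induced by $\Sigma$ has at least two parts, and some part has at least two points. Its stabilizer in $M$ is a proper subgroup containing $K=M\cap P$, so it equals $K$.

Let $\tau$ be a transposition inside one of these parts. For each transposition $\sigma$ of $\Gamma$ we have $\sigma\tau\in K$, so $\sigma$ preserves $\Sigma$. Thus $\Gamma$ lies in a single block. This block is a union of $K$-orbits, so it equals $\Gamma$. In particular $\Sigma$ has at least three blocks, and $G\ne A_8$ by (F1).

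Suppose that $Q$ is a further proper coatom. By Lemmas 4(a) and 5, $Q=G_{\Sigma'}$ for some partition $\Sigma'$. Then $\Gamma\in\Sigma'$ as well. As $P\cap Q$ is transitive, $\Sigma=\Sigma'$, a contradiction. So the coatoms are $M$, $P$ and $A$.

From now on, assume that all coatoms other than $M$ are primitive. Let $P$ be a proper one and put $K=M\cap P$. By (F2), $K$ contains no transposition and no 3-cycle.

**Step 2. $|\Gamma|=1$.**

If $|\Gamma|=2$, the transposition on $\Gamma$ centralizes $M$, so it normalizes $P$ by Lemma 1(b). Then $N_S(P)=S$ by (F2), which is absurd.

Suppose $|\Gamma|\ge3$. Then $K\,\mathrm{Alt}(\Gamma)=M$, so $K$ induces $\mathrm{Sym}(\Delta)$ on $\Delta$. The kernel of $K$ on $\Gamma$ is thus a normal subgroup of $\mathrm{Sym}(\Delta)$. It is nontrivial because $|\Delta|>|\Gamma|$, and it contains no 3-cycle. So $|\Delta|=4$ and $n=7$.

Since $4$ divides $|P|$, we have $P\cong\mathrm{PSL}_3(2)$. For a third coatom $Q$, the group $P\cap Q$ is transitive and contains $H$, which has an orbit of size 4. So its order is divisible by 28. But $\mathrm{PSL}_3(2)$ has no proper subgroup of index at most 6.

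Hence $\Gamma=\{\omega\}$ and $K=P_\omega$.

**Step 3. If there is a second primitive proper coatom $Q$, then (10) holds.**

The group $L=P\cap Q$ is transitive and contains $H$, so it is 2-transitive. Hence none of $L$, $P$ and $Q$ preserves a regular product structure.

At least one of $P$ and $Q$ has a different socle from $L$. If $L$ were affine, (F4) would therefore make $n$ prime. Then $L=\mathrm{AGL}_1(n)$ would be maximal in $S$, which is absurd.

So $L$ is almost simple. Since $\mathrm{PSL}_3(4)$ is not the socle of a 2-transitive group of degree 280, (F5)(b) holds. Thus $L=\mathrm{PSL}_2(n-1)\le A$, and so $G=A$. By Lemma 1, $N\cap A=L$. Hence $P$ and $Q$ are copies of $\mathrm{AGL}_3(2)$, $M_{12}$ or $M_{24}$.

Put $J=L_\omega=M\cap P\cap Q$. The only groups strictly between $J$ and $P$ are $L$ and $P_\omega$. This excludes $n=8$, where the solvable group $(\operatorname{soc}P)J$ is a third. It also excludes $n=12$, where
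$$J=11{:}5<\mathrm{PSL}_2(11)<M_{11}=P_\omega .$$

So $n=24$. A fourth coatom would meet $L=\mathrm{PSL}_2(23)$ in a proper 2-transitive subgroup. But every proper subgroup of $L$ of order divisible by 23 fixes a point. Hence $\ell=3$.

**Step 4. Otherwise (8) holds.**

Now $G=S$, and the coatoms are $M$, $P$ and $A$. The group $K=P_\omega$ is maximal in $\mathrm{Sym}(\Delta)$ and contains no transposition or 3-cycle. So it is primitive on $\Delta$, and $|\Delta|\ge5$. In particular $P$ is 2-transitive, and we go through (F3).

- $P$ is not simple, because $P\not\le A$.
- $P$ is not $\mathrm{AGL}_d(p)$. For $p=2$ this group lies in $A$, and for odd $p$ the pairs $\{v,-v\}$ are blocks for $K$.
- The socle of $P$ is not $\mathrm{PSL}_d(q)$ with $d\ge3$, because the lines through $\omega$ would give blocks for $K$.
- $P$ is not $M_{22}.2$, because $\mathrm{P\Sigma L}_3(4)<\mathrm{P\Gamma L}_3(4)<S_{21}$.

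So $P$ has rank one. Then $K$ is a solvable primitive maximal subgroup of $\mathrm{Sym}(\Delta)$, and hence $K=\mathrm{AGL}_d(p)$ with $p^d=n-1\ge5$. The two-point stabilizer $\mathrm{GL}_d(p)$ is metacyclic, which forces $d=1$. Thus $n-1=p$ is prime, $\operatorname{soc}P=\mathrm{PSL}_2(p)$, and $P=\mathrm{PGL}_2(p)$. ∎

Propositions 6, 10 and 11 cover all possibilities, and the Theorem is proved. ∎
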